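\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\OO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cI{\mathcal{I}}
\newcommand\cH{\mathcal{H}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\xx{\mathbf{x}}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\lVert #1\rVert}
\DeclareMathOperator\Nrd{Nrd}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\disc{disc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Lower bounds for all heights on smooth cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After an extension of degree at most $27$, every smooth cubic surface over a number field attains the growth exponent predicted by Batyrev and Manin, as a lower bound, for the height attached to any big divisor.
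\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a del Pezzo surface over a number field $K$, for example a smooth cubic surface. Given a big divisor $D$ on $X$, an associated height $H_D$ relative to $K$, and a nonempty open set $U\subset X$, put
\[
N_{K,D}(U,B):=\sharp\{P\in U(K): H_D(P)\le B\}.
\]
Let $a(D)$ be the least real number $a$ such that $K_X+aD$ is pseudo-effective. Following Batyrev and Manin \cite{BM}, one expects that
\[
N_{K,D}(U,B)=B^{a(D)+o(1)}
\]
if $X(K)$ is Zariski dense and $U$ is small enough. For $D=-K_X$, Manin's conjecture predicts the order of magnitude $B(\log B)^{\rho-1}$, where $\rho$ is the Picard rank.

Work on cubic surfaces has concentrated on $D=-K_X$. Over $\QQ$, Heath-Brown \cite{HB} obtained the upper bound $B^{4/3+\eps}$ in the presence of three coplanar rational lines, and Salberger \cite{Sal15} obtained $B^{12/7+\eps}$ in general. Slater and Swinnerton-Dyer \cite{SSD} proved the conjectured lower bound over $\QQ$ when there are two skew rational lines. Frei and Sofos \cite{FS} extended this to number fields, and deduced the lower bound for every smooth cubic surface after an extension of degree at most $432$. Frei, Loughran and Sofos \cite{FLS} treated conic bundles with at most three non-split geometric fibres. For del Pezzo surfaces of degrees $3$, $2$ and $1$ this requires extensions of degrees at most $432$, $4032$ and $138240$. Browning and Sofos \cite{BS} settled quartic del Pezzo surfaces over $\QQ$ with a conic bundle.

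Our main result concerns the exponent. It allows every big divisor, and it replaces $432$ by $27$.

\begin{theorem}\label{thm:all}
Let $X$ be a smooth cubic surface over a number field $L$. There is an extension $K_0/L$ of degree at most $27$ with the following property. For every number field $K\supseteq K_0$, every big divisor $D$ on $X_K$, every nonempty open $U\subset X_K$ and every $\eps>0$,
\begin{equation}\label{eq:main}
N_{K,D}(U,B)\gg B^{a(D)-\eps}\qquad(B\to\infty).
\end{equation}
\end{theorem}

The price is the loss of $B^\eps$. For $D=-K_X$ the bound \eqref{eq:main} follows from a single conic and is weaker than that of \cite{FS}. We have not been able to prove the bound $B(\log B)^{\rho-1}$ after an extension of degree $27$, and we prove nothing for cubic surfaces of Picard rank one. For other heights no single curve suffices. If $X$ contains a $K$-line $\ell$ and $\rho=2$, then the ample divisor $D=-2K_X+\ell$ has $a(D)=1/2$, whereas every curve other than $\ell$ contributes $O(B^{1/3})$ points.

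Theorem \ref{thm:all} follows from a statement in which the ground field is fixed.

\begin{theorem}\label{thm:dp}
Let $X$ be a del Pezzo surface over a number field $K$ that is $K$-birational to a conic bundle over $\PP^1$. If $X(K)$ is Zariski dense, then \eqref{eq:main} holds for all $D$, $U$ and $\eps$.
\end{theorem}

Rational points are dense on any smooth cubic surface that has one \cite{Kol}, and a line gives both a point and a conic bundle. So $K_0$ can be the field of definition of one of the $27$ lines. More generally, Theorem \ref{thm:dp} covers all smooth cubic surfaces with $\rho\ge2$ and a rational point, since these contain a $K$-line or are $K$-rational. Del Pezzo surfaces of degrees $2$ and $1$ have $126$ and $2160$ classes of conics. By \cite{KM}, Theorem \ref{thm:all} therefore holds for them with $252$ and $2160$ in place of $27$.

The main work lies in the next result. Here $H$ is the usual height on $\PP^3$, and $H_W$ is the height relative to a subscheme $W$, recalled in Section \ref{sec:prelim}.

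\begin{theorem}\label{thm:line}
Let $X$ be a smooth cubic surface over $K$, and let $W\subset X$ be the union of a $K$-line $\ell$ and finitely many closed points. For every $\eps>0$,
\[
\sharp\{P\in(X\smallsetminus W)(K): H(P)\le B,\ H_W(P)\le B^\eps\}\gg B^{1-\eps}.
\]
\end{theorem}

Instead of summing over fibres of the conic bundle above rational points, we use fibres above closed points of large odd degree $n$. Colliot-Th\'el\`ene and Coray \cite{CTC} showed that a zero-cycle of degree one on such a surface is equivalent to a rational point. Section \ref{sec:geometry} expresses a reduction of this kind by polynomials, using the familiar links between conic bundles, quaternion orders and parabolic bundles. In Section \ref{sec:count} we produce soluble closed fibres by Salberger's device \cite{Sal88}, and obtain points on each of them from its idele classes. This gives the exponent $(2n-15)/(2n+11)$. Theorem \ref{thm:dp} is deduced in Section \ref{sec:dp}.

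Implied constants may depend on the data in the theorems, on $n$, and on any auxiliary choices made independently of $B$.

\section{Preliminaries}\label{sec:preliminaries}
Put $d=[K:\QQ]$. For a place $v$, let $|\cdot|_v$ be the module of $K_v$, so that the product formula holds without weights. For a vector, matrix or tuple of polynomials, $\norm{\cdot}_v$ is the maximum of $|\cdot|_v$ over all coefficients, and $H=\prod_v\norm{\cdot}_v$.

We use the local and global heights of closed subschemes from \cite{Sil}. If $Z$ is cut out on a projective variety by a tuple $G$ of forms of degree $m$, then
\[
H_Z(y)\asymp H(y)^m/H(G(y))\gg1\qquad(y\notin Z).
\]
The local heights increase with $Z$, and the local height of an intersection is the minimum of the local heights. These statements hold up to bounded errors that vanish at almost all places.

\begin{lemma}\label{lem:move}
Let $Y$ be a projective $K$-variety with an ample height $H$, and let $\Lambda$ be an irreducible $K$-variety with dense $K$-points. Let $\cZ\subset Y\times\Lambda$ be a closed subscheme containing no geometric fibre $\{y\}\times\Lambda$. For each $\eta>0$ there is a finite set $\Phi\subset\Lambda(K)$ with the following property. If $y\in Y(K)$ and $\cZ_y$ has codimension at least $2$ in $\Lambda$, then some $\lambda\in\Phi$ satisfies $y\notin\cZ_\lambda$ and $H_{\cZ_\lambda}(y)\ll H(y)^\eta$.
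\end{lemma}

\begin{proof}
Let $Y'\subset Y$ be an integral closed subvariety, of dimension $N$, in which such $y$ are dense. By noetherian induction it suffices to treat a nonempty open subset of $Y'$.

The scheme $\cZ'=\cZ\cap(Y'\times\Lambda)$ has codimension at least $2$, because its generic fibre over $Y'$ has codimension at least $2$ and all its fibres have positive codimension. For $\lambda$ in a dense open set, $\cZ'_\lambda$ therefore imposes $O(m^{N-2})$ conditions on forms of degree $m$, uniformly in $\lambda$. Given $J$, choose $K$-points $\lambda_1,\dots,\lambda_J$ in this open set successively, so that $\cZ'_{\lambda_j}$ contains no component of an intersection of earlier ones. Then any $N+1$ of these subschemes have empty intersection.

Counting dimensions gives a form of degree $O(\sqrt J)$ that vanishes on every $\cZ'_{\lambda_j}$ but not on $Y'$. Let $y\in Y'(K)$ lie outside its divisor. At each place, at most $N$ of the local heights of $y$ relative to the $\cZ'_{\lambda_j}$ are large, and each is bounded by the local height relative to the divisor. Summing over places gives
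\[
\sum_{j\le J}\log H_{\cZ_{\lambda_j}}(y)\le O(\sqrt J)\log H(y)+O_J(1).
\]
Now take $J$ large.
\end{proof}

\begin{lemma}\label{lem:gcd}
Fix $r,j,\delta\ge1$ and $\eta>0$. There is a finite set $\Phi\subset\OO_K^j$ such that, for every $r$-tuple $G$ of forms of degree $\delta$ in $j$ variables over $K$ without a common factor, some $\lambda\in\Phi$ satisfies $G(\lambda)\ne0$ and $H(G(\lambda))\gg H(G)^{1-\eta}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:move} to the projective space of tuples, with $\cZ$ given by $G(\lambda)=0$. Then clear denominators in $\Phi$.
\end{proof}

\section{From closed points to rational points}\label{sec:geometry}
Let $X,\ell,W$ be as in Theorem \ref{thm:line}, with $\ell$ given by $x_0=x_1=0$. Fix a tuple $G$ of forms of a common degree $m$ cutting out $W$ on $X$. Choose a finite set $S$ of places, containing those above $2,3,\infty$, such that $X$ is smooth over $\OO_S$ and $G=0$ defines the union of $\ell$ and a finite set in every fibre. In this section all rings are $\OO_S$-algebras, and $\kappa$ is an algebraically closed field.

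Substituting $(x_0,x_1,x_2,x_3)=(sy,ty,x,z)$ in the cubic form and dividing by $y$ gives a ternary quadratic form
\[
q=q_1(x,z)+q_2(x,z)y+q_3y^2,
\]
where the coefficients of $q_i$ are forms of degree $i$ in $s,t$. It defines the conic bundle $\pi:X\to\PP^1$, and $\ell$ is given by $y=0$. The discriminant $\Delta(s,t)$ is a separable quintic.

Let $V$ be the underlying module of $q$, with basis $\epsilon_1,\epsilon_2,\epsilon_3$ dual to $x,z,y$. The even Clifford algebra $A=\bigoplus A_j$ of $q$ is free over the polynomial ring in $s,t$, with basis $1,\epsilon_1\epsilon_2,\epsilon_2\epsilon_3,\epsilon_3\epsilon_1$ of degrees $0,1,2,2$. Thus its sheaf satisfies
\[
\cA\cong\OO\oplus\OO(-1)\oplus\OO(-2)^2,\qquad A_j=H^0(\cA(j)),\qquad \dim A_j=4j-1\quad(j\ge1).
\]
We write $\bar\alpha$ for conjugation and $\Nrd\alpha=\alpha\bar\alpha$.

A point $P\in X$ is an isotropic vector $p$, up to scaling, in a fibre of $V$. It defines a two-dimensional left ideal $Vp$ in the corresponding fibre of $\cA$. Let $\cI_P\subset\cA$ be its preimage. The quotients $\cA/\cI_P$ form a flat family over $X$. Where $\Delta\ne0$, the fibre of $\cA$ is a quaternion algebra, and $p\mapsto Vp$ identifies the conic with its variety of two-dimensional left ideals.

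Let $n$ be odd and $k=(n+1)/2$. A left ideal $\cI\subset\cA_\kappa$ of colength $2n$ is \emph{good} if $H^0(\cI(k))$ is spanned by a single element of nonzero reduced norm. It is \emph{admissible} if, in addition, $\cI(k)$ is not isomorphic to $\cI_P(1)$ as an $\cA$-module for any $P\in W(\kappa)$.

\begin{lemma}\label{lem:three}
\textup{(a)} If $P\in\ell(\kappa)$ then $h^0(\cI_P(1))\ge2$.

\textup{(b)} Fix a smooth fibre of $\pi$. For general $P_1,P_2\in X(\kappa)$ and every $P_3$ in this fibre, the ideal $\cI=\cI_{P_1}\cap\cI_{P_2}\cap\cI_{P_3}$ is good.
\end{lemma}

\begin{proof}
In (a) we have $p\in\langle\epsilon_1,\epsilon_2\rangle$. If $p'$ is an independent vector in this plane, then $p'p$ lifts to a non-scalar section of $\cI_P(1)$. The equation of the fibre is another section.

For (b), identify the trace-zero element $ww'-w'w$ with the linear form $\det(w,w',\cdot)$ on $V$. The trace-zero part of $A_2$ becomes $\langle sy,ty,x,z\rangle$, the space of linear forms on $\PP^3$. Taking trace-zero parts maps $Vp$ isomorphically to the linear forms vanishing at $p$. A binary quadratic form is uniquely specified by its values at three points. Hence $H^0(\cI(2))$ is identified with the linear forms vanishing at $P_1,P_2,P_3$. These points are not collinear, since a general line misses the fixed fibre. So there is one section $\alpha$ up to scaling.

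Suppose that $\Nrd\alpha=0$. The left ideal generated by $\alpha$ then defines a section $\sigma$ of $\pi$ lying in the plane of the $P_i$. It is a proper component of the plane section, and so is a line or a conic. The plane is not that of the fibre through $P_1$ or $P_2$, so $\alpha$ is nonzero at $\pi(P_1)$ and $\pi(P_2)$. Therefore $P_1,P_2\in\sigma$. But $X$ has finitely many lines and finitely many pencils of conics, so this is impossible for general $P_1,P_2$.
\end{proof}

A section of $\pi$ over $\kappa$ gives a rank two bundle $E_0$ on which $\cA$ acts. The inclusion $\cA\subset\mathcal{E}nd(E_0)$ has colength $5$, and it is proper at each root $\theta$ of $\Delta$. Thus $\cA$ consists of the endomorphisms preserving a line $p_\theta\subset E_0|_\theta$ at each root. Replacing $E_0$ by the preimage of one $p_\theta$ if necessary, we assume that $\deg E_0$ is even. Call $|i-j|$ the \emph{gap} of $\OO(i)\oplus\OO(j)$. If $E_0$ has gap $c$, then $\cA$ maps nontrivially to $\OO(-c)$, so $c\le2$.

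For a nonzero binary form $g$ of degree $n$, let $E_0|_g$ be the restriction of $E_0$ to the scheme $g=0$. A section $e$ of $E_0|_g$ is \emph{admissible} if it generates this $\cA$-module and its annihilator $\cI_e$ is admissible.

\begin{lemma}\label{lem:general}
Let $n\ge25$, and suppose that all common roots of $g$ and $\Delta$ are simple roots of $g$. Then a general $e$ is admissible. If $g\Delta$ is separable, then $e$ is admissible outside a closed set of codimension at least $2$.
\end{lemma}

\begin{proof}
A \emph{parabolic bundle} is a rank two bundle $E$ with a line in the fibre at each root of $\Delta$. Let $\cH(E)$ be the $\cA$-module of homomorphisms $E\to E_0$ respecting the lines. It determines $E$, since $E=\mathcal{H}om_{\cA}(\cH(E),E_0)$ and the lines are recovered in the same way from the preimages of the $p_\theta$. We call $E$ good or admissible when $\cH(E)$ is. Here $n=\deg E-\deg E_0$, and these notions are invariant under twisting. A \emph{modification} of $E$ at a point $\tau$ with $\Delta(\tau)\ne0$ is a bundle containing $E$ with quotient of length one at $\tau$. The modifications at $\tau$ form a projective line.

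For a generator $e$ we have $\cI_e=\cH(E_0+\OO e/g)$. At a common root $\theta$ of $g$ and $\Delta$, the line on the larger bundle is the image of $E_0|_\theta$; this is immediate in a basis adapted to $p_\theta$ and $e$. Enlarge $E_0$ at these roots first. The result has gap at most $7$. A general $e$ then corresponds to a general chain of at least $20$ modifications, at the remaining roots taken with multiplicity and in any order. Let $\tau$ be the last root. We claim that if the earlier modifications are general, then \emph{every} modification at $\tau$ is admissible.

First consider $\OO^2$ with five general lines. The property that all modifications at $\tau$ are good is open in families. It holds for some parabolic bundle of even degree by Lemma \ref{lem:three}(b), and every such bundle deforms to a twist of $\OO^2$ with five lines. So it holds for general lines. By Lemma \ref{lem:three}(a), only finitely many isomorphism classes of a given degree are good but not admissible. Each is a modification at $\tau$ of at most a one-parameter family of bundles. These account for a subset of dimension at most $1+3$ in the space $(\PP^1)^5$ of lines, which general lines avoid.

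It remains to see that a general chain produces general lines. A general modification reduces a positive gap by one, so we reach a twist of $\OO^2$ in at most $8$ steps. At least five pairs of steps remain before the last. A general pair again yields a twist of $\OO^2$. The inclusion is a matrix $\gamma$ of linear forms that is not a linear form times a constant matrix. Hence the five values $\gamma(\theta)\in\PGL_2$ are distinct. The lines are transformed by $\gamma=(\gamma(\theta))_\theta\in\PGL_2^5$. We may replace $\gamma$ by any element of $\Gamma\gamma\Gamma$, where $\Gamma$ is the diagonal $\PGL_2$.

Let $\Omega\subset(\PP^1)^5$ be closed, irreducible and $\Gamma$-stable. If $\dim\Gamma\gamma\Omega=\dim\Omega$, then $\Omega$ is also stable under $\gamma^{-1}\Gamma\gamma$. Since $\PGL_2(\kappa)$ is simple and the $\gamma(\theta)$ are distinct, the group generated by $\Gamma$ and $\gamma^{-1}\Gamma\gamma$ surjects onto each pair of factors. By Goursat's lemma it is $\PGL_2(\kappa)^5$, so $\Omega=(\PP^1)^5$. Thus five pairs of steps reach a dense set of lines. This proves the claim and the first assertion.

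If $g\Delta$ is separable, the chains are parametrised by $(\PP^1)^n$. By the claim, the non-admissible locus dominates none of the $n$ projections to $(\PP^1)^{n-1}$. Its closure therefore contains no hypersurface. The vanishing of $e$ at a root also has codimension $2$.
\end{proof}

From now on $n\ge25$. Let $R$ be a regular domain and let $g\in R[s,t]$ be a form of degree $n$. Let $\cQ$ be an $\cA/g\cA$-module, finite and flat over $R$, with chosen bases of $H^0(\cQ)$ and $H^0(\cQ(k))$. Assume that every geometric fibre is of the form $E_0|_g$ as in Lemma \ref{lem:general}, and that $g\Delta$ is separable in the generic fibre. For $e\in H^0(\cQ)=R^{2n}$, the map
\[
A_k\longrightarrow H^0(\cQ(k)),\qquad\gamma\longmapsto\gamma e,
\]
has a matrix of size $2n\times(2n+1)$. Its signed maximal minors define $\alpha(e)\in A_k$, homogeneous of degree $2n$ in $e$, with $\alpha(e)e=0$.

\begin{lemma}\label{lem:point}
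There is a vector $\xx=(x_0,\dots,x_3)$ of forms of degree $4n$ in $R[e]$, satisfying the equation of $X$, with the following properties.
\begin{enumerate}
\item $\Nrd\alpha(e)=g\,g_0(e)$, where $g_0(e)=x_1(e)s-x_0(e)t$.
\item Wherever $g_0(e)\ne0$, the conjugate $\bar\alpha(e)$ is a section of $\cI_P(k)$, for $P=[\xx(e)]$.
\item $G(\xx(e))\ne0$ at every admissible $e$, in every fibre.
\end{enumerate}
Properties \textup{(1)} and \textup{(2)} determine $\xx$.
\end{lemma}

\begin{proof}
For generic $e$, the matrix $\alpha(e)$ is singular at each root of $g$. This defines $g_0,x_0,x_1$, which have coefficients in $R$ because $g$ is nonzero in every fibre. We have $g_0(e)\ne0$ for admissible $e$. By Lemma \ref{lem:general}, $x_0$ and $x_1$ are coprime over the fraction field of $R$. Hence $g_0(e)$ is prime to $g\Delta$ for generic $e$. At its root, $\bar\alpha$ has rank one and generates the left ideal of a point $P$. Multiplication on the right by $\bar\alpha/g$ is an isomorphism
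\begin{equation}\label{eq:iso}
\cI_e(k)\longrightarrow\cI_P(1).
\end{equation}
Indeed, comparing colengths shows that $\cI_e=\cA\alpha$ away from the root of $g_0$, and that $\cI_P=\cA\bar\alpha$ near it. Lemma \ref{lem:three}(a) gives $P\notin\ell$. This defines $x_2,x_3$ uniquely as rational functions.

Consider a discrete valuation ring of the function field that dominates an admissible point of $\mathbb{A}^{2n}_R$. The point $P$ extends over it, and both $\cA/\cI_e$ and $\cA/\cI_P$ are flat over it. On the projective line over this ring, \eqref{eq:iso} is a rational map of vector bundles. It is an isomorphism on the generic fibre. It is also an isomorphism at the generic point of the special fibre, where $\Nrd\alpha\ne0$. So it is an isomorphism in codimension one, and hence everywhere.

By admissibility, $P$ reduces to a point outside $W$. Since $(x_0,x_1)$ is primitive, $\xx$ is integral and $G(\xx)$ is primitive. All points of codimension one in $\mathbb{A}^{2n}_R$ are admissible by Lemma \ref{lem:general}. Thus $\xx$ is polynomial, and (3) follows. Property (2) is a closed condition that holds generically.
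\end{proof}

\section{The proof of Theorem \ref{thm:line}}\label{sec:count}
Fix an odd $n\ge25$. Choose coordinates with $\Delta(0,1)\ne0$, and identify forms with polynomials by setting $s=1$. Take distinct $t_1,\dots,t_n\in K\cap\pi(\ell(K))$ with $\Delta(t_i)\ne0$, and put $g_*=\prod(t-t_i)$. Enlarge $S$ so that the $t_i$ are $S$-integral and $\Delta(0,1)\prod\Delta(t_i)$ is an $S$-unit.

We also include in $S$ a finite place $v_0$ such that $E_0$ and the roots of $\Delta$ are defined over $K_{v_0}$, and $J$ further finite places, where $J$ is large in terms of $n$ and $d$. Choose $h_*\in K[t]$ of degree $n-6$ such that the form $s\Delta h_*$ has $n$ distinct roots in $\PP^1(K_{v_0})$. Finally, fix a place $v_1\notin S$ of large norm.

Let $\varpi$ be a uniformiser at $v_0$, and let $T=|\varpi|_{v_0}^{-\nu}$ be large. We use the monic polynomials
\[
g=g_*+\Delta h,\qquad h\in\OO_S[t],\quad\deg h\le n-6,
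\]
subject to three conditions:
\begin{itemize}
\item $h$ lies in a fixed small neighbourhood of $0$ at each $v\in S\smallsetminus\{v_0\}$;
\item $\varpi^\nu h$ lies in a fixed small neighbourhood of $h_*$ at $v_0$;
\item $g$ is irreducible modulo $v_1$.
\end{itemize}
The last condition can be met because, by Weil's bound for Dirichlet $L$-functions, every invertible class modulo a quintic over a large finite field contains a monic irreducible polynomial of degree $n>10$. Each coefficient of $h$ can then range over a coset of a fractional ideal of norm $\asymp T^{-1}$, inside a fixed archimedean box. So there are $\gg T^{n-5}$ such $g$. All estimates below are uniform in $g$ and $T$.

Each $g$ is coprime to $\Delta$ modulo every $v\notin S$. It splits over $K_v$ for $v\in S$, with roots close to the $t_i$ if $v\ne v_0$, and close to those of $s\Delta h_*$ if $v=v_0$. Consequently
\[
\mathfrak D:=\prod_{v\in S}|\disc g|_v\asymp T^{2n-2}.
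\]
Let $F=K(\tau)$ with $g(\tau)=0$, and put $F_v=F\otimes_KK_v$. We identify $F_v$ with $K_v^n$ using the roots of $g$ if $v\in S$, and the basis $1,\dots,\tau^{n-1}$ otherwise. Let $u$ be the idele of $F$ equal to $\tau$ at the place above $v_0$ where $\tau$ is near infinity, and to $1$ elsewhere. Its norm is $|u|\asymp T$. In estimates asserted for all $v$, the implied constant is $1$ for $v\notin S$.

\begin{lemma}[The local models]\label{lem:local}
The fibre of $\cA$ at $\tau$ has a splitting $\varrho$, with values in $M_2(F)$. There are $\varphi\in\mathrm{GL}_2(\mathbb{A}_F)$ and representations $\varrho_v$ of $A$ on $F_v^2$ such that, for all $v$ and all $\gamma\in A_j\otimes K_v$ with $j\le n$,
\begin{equation}\label{eq:frame}
\varphi_v^{-1}\varrho(\gamma)\varphi_v=u_v^j\varrho_v(\gamma),\qquad\norm{\varrho_v(\gamma)}_v\ll\norm\gamma_v.
\end{equation}
Let $\alpha_v,\xx_v$ be the polynomials attached by Lemma \ref{lem:point} to $\varrho_v$ and $g$, with $g$ replaced by $\varpi^\nu g$ at $v_0$. Their coefficients satisfy
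\begin{equation}\label{eq:gauss}
\norm{\alpha_v}_v\ll1,\qquad\norm{\xx_v}_v\ll1,\qquad\norm{G\circ\xx_v}_v\gg1.
\end{equation}
\end{lemma}

\begin{proof}
For $v\notin S$, the restriction of $\cA$ to $\OO_v[\tau]$ is Azumaya. This ring is a product of complete local rings with finite residue fields, so the restriction is $M_2(\OO_v[\tau])$. This defines $\varrho_v$. Lemmas \ref{lem:general} and \ref{lem:point}, with $R=\OO_v$, give \eqref{eq:gauss}.

For $v\in S\smallsetminus\{v_0\}$, choose a continuous family of splittings near each $t_i$, and evaluate these at the roots of $g$. Apply Lemma \ref{lem:point} over the smooth variety parametrising $n$ distinct non-roots of $\Delta$ with a splitting at each. Our parameters lie in a fixed compact set of its $K_v$-points. By Lemma \ref{lem:general}, $G\circ\xx_v$ never vanishes identically, so \eqref{eq:gauss} follows by continuity.

At $v_0$ use the fibres of $E_0$, with fixed trivialisations near the roots of $s\Delta h_*$. Let $\gamma\in A_j$ act through $\gamma/s^j$ near the finite roots and through $\gamma/t^j$ near infinity. The same argument applies over a neighbourhood of this tuple of roots in $(\PP^1)^n$.

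The fibre at $\tau$ is now split at all places, and hence is split. The Skolem--Noether theorem supplies the $\varphi_v$. For almost all $v$ we take $\varrho_v=\varrho$ and $\varphi_v=1$.
\end{proof}

Fix these choices for each $g$. For an idele $a$ of $F$ and $e\in F^2$, put
\[
e_v=(a_v\varphi_v)^{-1}e\in K_v^{2n},\qquad \mathcal V(a)=|a|^2\,|\det\varphi|\,\mathfrak D^{-1}.
\]
Then $\mathcal V(a)$ is the product over $v$ of the absolute determinants of the maps $e_v\mapsto e$, taken relative to a $K$-basis of $F^2$. The factor $\mathfrak D^{-1}$ comes from the Vandermonde matrices at $v\in S$.

Let $L_a$ be the set of $e\in F^2$ with $e_v\in\OO_v^{2n}$ for all finite $v$. Let $\norm e$ be the maximum of the ordinary absolute values of the coordinates of the archimedean $e_v$. Then $L_a$ is a $\ZZ$-lattice of rank $N=2nd$ and covolume $\asymp\mathcal V(a)^{-1}$. Its successive minima $\lambda_1(a)\le\dots\le\lambda_N(a)$ depend only on the class of $a$ modulo $F^\times$.

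The idele classes with a given value of $\mathcal V$ form a coset of a compact group, and we give them the invariant probability measure. Write $\mathcal C$ for the coset with $\mathcal V(a)=T^5$. The next lemma is an arithmetic analogue of Raynaud's generic vanishing theorem in rank two \cite{Ray}.

\begin{lemma}[The successive minima]\label{lem:minima}
For large $T$, the classes $a\in\mathcal C$ with $\lambda_N(a)>1$ have measure at most $1/4$.
\end{lemma}

\begin{proof}
Call this measure $\omega$. Put $\psi(a)=\sum_i\log^+(1/\lambda_i(a))$. Up to $O(1)$, this is the logarithm of the number of points of $L_a$ in any ball of fixed radius. Let $\Psi(y)$ be the mean of $\psi$ over $\log\mathcal V(a)=y$.

Multiplying the archimedean components of $a$ by $\exp Y$ divides all minima by $\exp Y$ and adds $NY$ to $\log\mathcal V$. Thus $\Psi$ is $1$-Lipschitz. Moreover, with $y=5\log T$ and $Y=(\log T)/(nN)$,
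\begin{equation}\label{eq:slope}
\Psi(y)-\Psi(y-NY)\le(N-\omega)Y.
\end{equation}

Let $a\in\mathcal C$. Since $\mathcal V(au^{-2})\asymp T$, Minkowski's theorem gives a nonzero $e\in L_{au^{-2}}$ of norm $\ll T^{-1/N}$. By \eqref{eq:frame}, a suitably scaled fixed basis of $A_2$ maps $e$ to vectors of $L_a$ of norm $\ll T^{-1/N}$. As $\varrho(A_2)$ spans $M_2(F)$, two of these vectors, say $e',e''$, are independent over $F$.

The idele $\delta=(\det(e'_v,e''_v))_v$ has norm $(\mathfrak D\mathcal V(a))^{-1}\asymp T^{-2n-3}$. Its finite components are integral and its archimedean components are bounded. Choose a place $w$ of $F$ above each of the $J$ additional places in $S$. It follows that
\begin{equation}\label{eq:det}
\sum_w\log|\delta|_w\ge-(2n+3)\log T-O(1).
\end{equation}

Each $w$ has local degree one over a prime $\mathfrak p$ of $K$. Choose $j$ with $\mathrm N\mathfrak p^{2j}\asymp\exp(NY)$, and let $\varpi_w$ be a uniformiser at $w$, viewed as an idele. Reduction of the $w$-component maps $L_a$ to $(\OO_K/\mathfrak p^j)^2$, with kernel $L_{a\varpi_w^j}$. The classes of $\OO_K/\mathfrak p^j$ have representatives with all conjugates $\ll\mathrm N\mathfrak p^{j/d}\asymp T^{1/N}$. Combinations of $e'$ and $e''$ of bounded norm therefore occupy at least $\mathrm N\mathfrak p^{2j}|\delta|_w$ cosets of the kernel. Hence
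\[
\psi(a)\ge\psi(a\varpi_w^j)+NY+\log|\delta|_w-O(1).
\]
Average over $w$ using \eqref{eq:det}, and then over $a$. Comparison with \eqref{eq:slope} gives $\omega\le(2n+3)nN/J+O(1/\log T)$, which suffices.
\end{proof}

For $a\in\mathcal C$ put $b=u^n/(a\det\varphi)$. Then
\[
\mathcal V(b)=|u|^{2n}\mathfrak D^{-2}\mathcal V(a)^{-1}\asymp T^{-2n-1}.
\]
Let $a^*\in\mathcal C$ be obtained by scaling all archimedean components of $b$ by the same positive number, which is $\asymp T^{(2n+6)/N}$. The map $a\mapsto a^*$ preserves measure. So the set $\mathcal C'$ of $a\in\mathcal C$ with $\lambda_N(a)\le1$ and $\lambda_N(a^*)\le1$ has measure at least $1/2$.

Let $\alpha,g_0,\xx$ now denote the polynomials on $F^2$ attached to $\varrho$ by Lemma \ref{lem:point}, with $R=K$. Put $M=T^{2n+11}$, and fix $\eta>0$, sufficiently small in terms of $n$ and $d$.

\begin{lemma}[The choice of a point]\label{lem:choice}
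For each $a\in\mathcal C'$ there is $e\in L_a$ with $\norm e\ll1$ such that $P=[\xx(e)]$ is a point of $X\smallsetminus W$ and
\[
H(P)\ll M,\quad H_W(P)\ll T^\eta,\quad H(\alpha(e))^2\ll MT,\quad H(g_0(e))\gg MT^{-\eta}.
\]
There are also $f_v\in F_v^2$ and $c_v\in|K_v^\times|_v$ such that
\begin{equation}\label{eq:unimodular}
\det(e_v,f_v)=1,\qquad\norm{f_v}_v\ll c_v,\qquad c_v\gg1,\qquad\prod_vc_v\ll T^\eta.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:frame}, $\alpha(e)$ is $\alpha_v(e_v)$ multiplied by the determinant of the $K_v$-linear map $a_vu_v^k\varphi_v$. Let $m_v$ be the absolute value of this determinant. Likewise $\xx(e)$ is $\xx_v(e_v)$ multiplied by a scalar of absolute value $\mu_v$, where $\mu_v=m_v^2$ for $v\ne v_0$ and $\mu_{v_0}=m_{v_0}^2/T$. Thus
\[
\prod_vm_v=\mathcal V(a)|u|^{n+1}\asymp(MT)^{1/2},\qquad\prod_v\mu_v\asymp M.
\]

Take a reduced $\ZZ$-basis of $L_a$. Since $\lambda_N(a)\le1$, each basis vector has an integer multiple of norm $\asymp1$. The basis and these multiples define a linear map $\iota:K^{2N}\to F^2$. At every $v$, the map $\lambda\mapsto\iota(\lambda)_v$ has norm $\ll1$ and a right inverse of norm $\ll1$. The basis provides the right inverse at finite places. At infinite places the multiples provide it, since they are bounded and have determinant $\asymp1$.

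It follows from \eqref{eq:gauss} that $H(G\circ\xx\circ\iota)\asymp M^m$. This tuple of forms has no common factor, by Lemmas \ref{lem:general} and \ref{lem:point}. Lemma \ref{lem:gcd} gives $e=\iota(\lambda)\in L_a$ of bounded norm with $H(G(\xx(e)))\gg M^mT^{-\eta}$. Equivalently,
\[
\prod_v\norm{G(\xx_v(e_v))}_v\gg T^{-\eta}.
\]
Let $g_{0,v}$ be the linear form attached to $\xx_v$. The forms in $G$ lie in the ideal $(x_0,x_1)$, so
\[
\norm{G(\xx_v(e_v))}_v\ll\norm{g_{0,v}(e_v)}_v\ll\norm{\alpha_v(e_v)}_v^2\ll1.
\]
Together with $\norm{\xx_v(e_v)}_v\ll1$, this proves the four height bounds.

Put $c_v=\norm{\alpha_v(e_v)}_v^{-1}$. The matrix of $\gamma\mapsto\varrho_v(\gamma)e_v$ is bounded and has a maximal minor of size $c_v^{-1}$. Cramer's rule gives $\gamma\in A_k\otimes K_v$ with $\varrho_v(\gamma)e_v=(1,0)^{\mathrm t}$ and $\norm\gamma_v\ll c_v$. The first row of $\varrho_v(\gamma)$ supplies $f_v$.
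\end{proof}

Choose one such $e$ for a representative of each class in $\mathcal C'$. We count the resulting pairs $(g,Fe)$, and then bound the number that give the same point.

\begin{lemma}[The number of pairs]\label{lem:pairs}
Each $g$ gives $\gg T^{n-2}$ distinct lines $Fe$.
\end{lemma}

\begin{proof}
Fix $a\in\mathcal C'$ and its vector $e$. If $\tilde a$ gives the same line, rescale its representative so that it gives the same vector. Then $r=a/\tilde a$ has norm one and $\tilde e_v=r_ve_v$. By \eqref{eq:unimodular}, $r_v=\det(\tilde e_v,f_v)$ has norm $\ll c_v$.

Let $\cR\subset F$ be the order whose completion at each finite $v$ is $\OO_v^n\subset F_v$. Its discriminant has absolute value $\asymp\mathfrak D$, by the product formula. There is a positive integer $C\ll T^\eta$, independent of $\tilde a$, such that all finite components of $Cr$ lie in $\widehat\cR$. The archimedean components of $Cr$ are $\ll T^{2\eta}$, and the product of their modules is the index of the ideal $Cr\cR$ in $\cR$. Hence this index is $\ll T^{O(\eta)}$, and these components are $\gg T^{-O(\eta)}$. The constants in the exponents depend only on $n$ and $d$.

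A lattice of rank $nd$ has $\ll T^{O(\eta)}$ sublattices of such index. So the possible $r$ are covered by $\ll T^{O(\eta)}$ translates of $\widehat\cR^\times\times\Omega$, with $\Omega$ a fixed compact archimedean set. In the norm one idele class group, each translate has measure
\[
\ll\bigl(h_FR_F\,[\widehat\OO_F^\times:\widehat\cR^\times]\bigr)^{-1}\ll\mathfrak D^{-1/2+\eta}.
\]
Here we used the Brauer--Siegel bound $h_FR_F\gg|\disc F|^{1/2-\eta}$ in fixed degree. We also used $[\widehat\OO_F^\times:\widehat\cR^\times]\gg[\OO_F:\cR]^{1-\eta}$, which follows by comparing additive volumes at the primes dividing the index. The classes giving one line thus lie in a set of measure $\ll T^{1-n+O(\eta)}$, while $\mathcal C'$ has measure at least $1/2$.
\end{proof}

\begin{lemma}[The multiplicity]\label{lem:mult}
Each point $P$ arises from $\ll T^8$ pairs.
\end{lemma}

\begin{proof}
Fix $g,a,e$ giving $P$, and write $\alpha=\alpha(e)$ and $g_0=g_0(e)$. Let $g',e',\alpha'$ be the corresponding data for another pair giving $P$. By Lemma \ref{lem:point}(2), the values of $\bar\alpha$ and $\bar\alpha'$ at $\pi(P)$ lie in $Vp$. Since $p^2=0$, the product $\bar\alpha'\alpha$ vanishes there. Thus
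\[
\beta=\bar\alpha'\alpha/g_0\in A_n\smallsetminus\{0\},\qquad\varrho(\beta)e=0,
\]
where $g_0(\tau)\ne0$ because $g$ is irreducible. Gelfond's inequality and Lemma \ref{lem:choice} give
\[
H(\beta)\ll H(\alpha)H(\alpha')/H(g_0)\ll T^{1+\eta}.
\]
The line $K\beta$ determines $K\alpha'$. This determines the monic polynomial $g'$ through $\Nrd\alpha'$. It also determines the line spanned by $e'$, as the kernel of $\alpha'$ modulo $g'$, since $\alpha'$ has degree $k<n$. So it suffices to count the lines $K\beta$.

There is a unique $e^*\in F^2$ with $\varrho(\beta)=\det(e,\cdot)e^*$. Evaluating at $\varphi_vf_v$ and using \eqref{eq:frame}, we obtain
\[
(b_v\varphi_v)^{-1}e^*=\varrho_v(\beta)f_v.
\]
Suppose that $e^*\ne0$. By \eqref{eq:unimodular} and the definition of $a^*$,
\[
\prod_v\norm{(a_v^*\varphi_v)^{-1}e^*}_v\ll T^{1+2\eta}\,T^{-(2n+6)/(2n)}\ll1.
\]
By Minkowski's theorem for $K$, a nonzero $K$-multiple of $e^*$ lies in $L_{a^*}$ and has bounded norm. As $\lambda_N(a^*)\le1$, there are $\ll\mathcal V(a^*)=T^5$ such vectors.

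The kernel of $\varrho$ on $A_n$ is $Kg$. Hence all $K\beta$, including the one with $e^*=0$, lie on $\ll T^5$ projective lines. Projecting onto two coordinates and applying Schanuel's theorem shows that each line has $\ll T^{2+2\eta}$ points of height $\ll T^{1+\eta}$.
\end{proof}

Altogether we have $\gg T^{n-5}T^{n-2}T^{-8}=T^{2n-15}$ points, with $H(P)\ll T^{2n+11}$ and $H_W(P)\ll T^\eta$. Take $n$ large in terms of $\eps$, and choose $T$ so that $T^{2n+11}$ is comparable to a sufficiently small constant times $B$. This proves Theorem \ref{thm:line}.

\section{The proof of Theorem \ref{thm:dp}}\label{sec:dp}

\begin{lemma}[Picard rank one]\label{lem:rankone}
Let $Y$ be a del Pezzo surface of degree at least $4$ and Picard rank one, with $Y(K)$ Zariski dense. Let $Z\subset Y$ be a finite closed set and let $U\subset Y\smallsetminus Z$ be nonempty and open. For every $\eps>0$ there are $\gg B^{1-\eps}$ points $y\in U(K)$ with $H_{-K_Y}(y)\le B$ and $H_Z(y)\le B^\eps$.
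\end{lemma}

\begin{proof}
Enlarge $Z$ so that it meets each curve in $Y\smallsetminus U$. On such a curve $H_Z$ is at least a fixed positive power of the height, so the curve contains $\ll B^{O(\eps)}$ of the points in question. We may therefore take $U=Y\smallsetminus Z$. It suffices to prove all bounds with $O(\eps)$ in place of $\eps$.

In degree $4$, blow up a rational point outside $Z$ and the lines. This gives a smooth cubic surface $X$ with a $K$-line $\ell$, and $-K_Y$ pulls back to $-K_X+\ell$. Apply Theorem \ref{thm:line} with $W=\ell\cup Z$.

In degree $5$, recall that $Y_{\bar K}$ is the quotient by $\PGL_2$ of the locus in $(\PP^1)^5$ where no three coordinates agree, and that its automorphism group is $S_5$; see \cite{Sko}. Twisting gives a quintic \'etale algebra $E$ and a $\PGL_2$-torsor $f:\Pi^\circ\to Y$, where $\Pi^\circ\subset\Pi=\mathrm{Res}_{E/K}\PP^1$ has complement of codimension $2$. Since $f^*K_Y=K_{\Pi^\circ}$, anticanonical sections on $Y$ pull back to sections that extend over $\Pi$. Hence $H_{-K_Y}(f(\xi))\ll H_{-K_\Pi}(\xi)$.

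The closed set $Z'=\Pi\smallsetminus f^{-1}(Y\smallsetminus Z)$ has codimension $2$. Schanuel's theorem gives $\gg B$ points of $\Pi(K)$ of anticanonical height at most $B$. Apply Lemma \ref{lem:move} to the translates of $Z'$ under the transitive group $\mathrm{Res}_{E/K}\PGL_2$. We obtain $\gg B$ points $\xi$ of height $\ll B$ with $H_{Z'}(\xi)\ll B^\eps$. The pullbacks of equations for $Z$ have no common zero outside $Z'$, so $H_Z(f(\xi))\ll B^{O(\eps)}$.

If two such points have the same image, then $\xi'=\gamma\xi$ for a unique $\gamma\in\PGL_2(K)$. The entries of $\mathrm{Ad}\,\gamma$ are regular functions on $(\Pi\smallsetminus Z')\times_Y(\Pi\smallsetminus Z')$, whose boundary in $\Pi\times\Pi$ lies above $Z'$ in one of the factors. Their heights are therefore $\ll(H_{Z'}(\xi)H_{Z'}(\xi'))^{O(1)}$. So each image occurs $\ll B^{O(\eps)}$ times, as required.

In degree at least $6$, the surface $Y$ is toric. Let $Z_1$ be the fixed locus of the torus. Batyrev and Tschinkel \cite{BT} proved that the torus of a smooth projective toric variety has $\asymp B(\log B)^{\rho-1}$ rational points of anticanonical height at most $B$. Apply this to $Y$ and to its blow-up in $Z_1$, whose anticanonical height is $H_{-K_Y}/H_{Z_1}$. It follows that $\gg B$ points of the torus have $H_{-K_Y}\le B$ and $H_{Z_1}\le B^\eps$. A fixed torus translation changes these two heights by bounded factors. Now apply Lemma \ref{lem:move} to the translates of $Z\smallsetminus Z_1$.
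\end{proof}

Let $X$ and $D$ be as in Theorem \ref{thm:dp}, and put $a=a(D)$. The class $K_X+aD$ is pseudo-effective and not big, so it is non-positive on some extremal ray. Contract this ray. If the contraction is birational, then the target is del Pezzo. Moreover $K_X+aD$ is the pullback of its image plus an effective exceptional class, so the image is again pseudo-effective and not big. Repeating this, we reach a birational morphism $\phi:X\to Y$ of one of two kinds.

In the first case $Y$ is a conic bundle and $\phi_*(K_X+aD)$ is trivial on its fibres. By density there is a smooth fibre with a rational point that misses the images of the exceptional curves and whose preimage meets $U$. This preimage is a $\PP^1_K$ of $D$-degree $2/a$, so it contributes $\gg B^a$ points.

In the second case $Y$ has Picard rank one and $\phi_*(K_X+aD)=0$. A del Pezzo surface of Picard rank one and degree at most $3$ is not birational to a conic bundle \cite{Isk}. Hence $Y$ has degree at least $4$. Let $Z$ be the image of the exceptional locus. The class $aD+\phi^*K_Y$ is a real linear combination of exceptional divisors, so
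\[
H_D(P)^a\ll H_{-K_Y}(\phi(P))\,H_Z(\phi(P))^{O(1)}
\]
away from that locus. Lemma \ref{lem:rankone} now gives \eqref{eq:main}. This proves Theorem \ref{thm:dp}, and with it Theorem \ref{thm:all}.

\begin{thebibliography}{FLS18}
\bibitem[BM90]{BM} V. V. Batyrev and Yu. I. Manin, \emph{Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. 286 (1990), 27--43.
\bibitem[BT98]{BT} V. V. Batyrev and Yu. Tschinkel, \emph{Manin's conjecture for toric varieties}, J. Algebraic Geom. 7 (1998), 15--53.
\bibitem[BS19]{BS} T. D. Browning and E. Sofos, \emph{Counting rational points on quartic del Pezzo surfaces with a rational conic}, Math. Ann. 373 (2019), 977--1016.
\bibitem[CTC79]{CTC} J.-L. Colliot-Th\'el\`ene and D. Coray, \emph{L'\'equivalence rationnelle sur les points ferm\'es des surfaces rationnelles fibr\'ees en coniques}, Compositio Math. 39 (1979), 301--332.
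\bibitem[FLS18]{FLS} C. Frei, D. Loughran and E. Sofos, \emph{Rational points of bounded height on general conic bundle surfaces}, Proc. Lond. Math. Soc. 117 (2018), 407--440.
\bibitem[FS16]{FS} C. Frei and E. Sofos, \emph{Counting rational points on smooth cubic surfaces}, Math. Res. Lett. 23 (2016), 127--143.
\bibitem[HB97]{HB} D. R. Heath-Brown, \emph{The density of rational points on cubic surfaces}, Acta Arith. 79 (1997), 17--30.
\bibitem[Isk96]{Isk} V. A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996), 585--652.
\bibitem[Kol02]{Kol} J. Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu 1 (2002), 467--476.
\bibitem[KM17]{KM} J. Koll\'ar and M. Mella, \emph{Quadratic families of elliptic curves and unirationality of degree 1 conic bundles}, Amer. J. Math. 139 (2017), 915--936.
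\bibitem[Ray82]{Ray} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982), 103--125.
\bibitem[Sal88]{Sal88} P. Salberger, \emph{Zero-cycles on rational surfaces over number fields}, Invent. Math. 91 (1988), 505--524.
\bibitem[Sal15]{Sal15} P. Salberger, \emph{Uniform bounds for rational points on cubic hypersurfaces}, in Arithmetic and Geometry, London Math. Soc. Lecture Note Ser. 420, 2015.
\bibitem[Sil87]{Sil} J. H. Silverman, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. 279 (1987), 193--216.
\bibitem[Sko93]{Sko} A. N. Skorobogatov, \emph{On a theorem of Enriques--Swinnerton-Dyer}, Ann. Fac. Sci. Toulouse Math. (6) 2 (1993), 429--440.
\bibitem[SSD98]{SSD} J. B. Slater and P. Swinnerton-Dyer, \emph{Counting points on cubic surfaces, I}, Ast\'erisque 251 (1998), 1--12.
\end{thebibliography}

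\end{document}
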